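# A Proof of Pulse Equipartition in Weakly Coupled Granular Chains without Pre-Compression

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $N$ uncompressed Hertzian chains joined by lateral springs of stiffness $\varepsilon$. Simulations have shown that pulses in such an array evolve into identical, synchronized solitary waves. We prove this for an open set of initial states of the full equations of motion, for every $N$. If $\varepsilon$ is small, solitary waves with arbitrary bounded lags and amplitude differences of order $\sqrt\varepsilon$ converge exponentially to a common wave. We find the rate of convergence in closed form and show that it is sharp for two chains. The transient beats have, to leading order at small amplitude, one third of the lateral natural frequencies. For every $\varepsilon>0$ we also construct loads on a single chain whose energy is almost entirely converted into $N$ synchronized waves. Finally, we show that at very weak coupling a lone pulse loses a fixed fraction of its energy without acquiring a companion.

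## 1. Introduction

A chain of touching elastic spheres without pre-compression carries no linear sound. It transmits impacts through the solitary waves discovered by Nesterenko [1], whose existence was established in [2–6]. How these waves spread between adjacent chains matters for the design of shock-mitigating materials.

Starosvetsky, Hasan and Vakakis [7] found numerically that an impulse on one of several weakly coupled chains produces beats, followed by identical solitary waves in all the chains. Their analytical support was a two-chain collision model with one specially tuned gap. Related equipartition was later observed in chains coupled by interstitial beads [8] and studied in a granular network [9]. We know of no convergence proof for the Hertzian array.

Stability theorems for lattice solitary waves have been obtained at low energy [10] and in a high-energy limit [11]. Closest to our problem is Yamazaki's proof of *linear* transverse stability of small line solitary waves in a two-dimensional lattice [12]. It requires a nonzero speed of sound. Leapfrogging of pulses in coupled Korteweg–de Vries equations was studied in [13].

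In this work we prove nonlinear equipartition, for all time, in the model of [7]. We reduce the array, with error bounds, to equations for the positions and speeds of the pulses, and find a strict Lyapunov function for them. The use of weighted norms and modulated parameters follows [10, 14]. The auxiliary linear estimate of Section 3 rests on a lattice identity inspired by Martel's virial argument [15]. The instantaneous impulse at $\varepsilon=0.1$ simulated in [7] lies outside our hypotheses.

## 2. Equipartition in the array of Hertzian chains

The displacement of bead $n\ge1$ in chain $j\in\{1,\dots,N\}$ obeys

$$\ddot x_n^j=(x_{n-1}^j-x_n^j)_+^{3/2}-(x_n^j-x_{n+1}^j)_+^{3/2}+\varepsilon\sum_{i\sim j}(x_n^i-x_n^j).\tag{1}$$

Here $i\sim j$ means $|i-j|=1$, and the first term is absent for $n=1$. Our $\varepsilon$ is the $\varepsilon\alpha$ of [7]. We denote the conserved total energy by $H$.

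An isolated infinite chain has a solitary wave $x_n=X(t-n)$ with $X(-\infty)=0$. Its velocity $V=X'$, overlap $R$ and force $F$ are even and positive, and satisfy

$$V(t)=\int_{t-1/2}^{t+1/2}F,\qquad R(t)=\int_{t-1/2}^{t+1/2}V,\qquad F=R^{3/2}.\tag{2}$$

Throughout we use the profile constructed in Lemma 1. Since $\int FR=\int V^2$, its net displacement and energy are

$$\delta=\int V=\int F,\qquad E=\int\left(\tfrac12V^2+\tfrac25FR\right)=\tfrac9{10}\int V^2 .$$

For a wave centered at $\xi$, let $X_n,V_n$ be the values of $X,V$ at $\xi-n$, and let $R_n,F_n$ be the values of $R,F$ at $\xi-n-\frac12$. Put $W(\xi)=(R_n,V_n)_{n\in\mathbb Z}$. The wave of speed $c$ is $D_cW(ct)$, where $D_c=\operatorname{diag}(c^4,c^5)$. It has energy $c^{10}E$.

The state of a chain is $w=(x_n-x_{n+1},\dot x_n)_n$, extended by zero to $n\le0$. We use the norm

$$\|w\|_\xi^2=\sum_n e^{2(n-\xi)}|w_n|^2,$$

which discounts the wake far behind $\xi$. We consider states of finite norm with $x_n\to0$ as $n\to\infty$. Displacements are then tail sums of overlaps, and taking tail sums is a bounded operation in this norm. The energy bounds all compressions, so (1) is globally well posed.

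Define

$$\lambda=4\sin^2\frac{\pi}{2N},\qquad \gamma_*=\frac{4\delta^2\lambda}{45E}.$$

**Theorem 1 (equipartition).** *Fix $N\ge2$, $A\ge1$ and $0<\gamma<\gamma_*$. There are $\sigma,\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $H\le NE+\sigma$. Suppose that $\xi_1^0\ge\log(1/\varepsilon)$ and, for all $j$,*

$$|\xi_j^0-\xi_1^0|\le A,\qquad |c_j^0-1|\le A\sqrt\varepsilon,\qquad \|w^j(0)-D_{c_j^0}W(\xi_j^0)\|_{\xi_j^0}\le A\varepsilon .$$

*Then there are $\xi_\infty$ and $c_\infty=\frac1N\sum_jc_j^0+O(\varepsilon)$ such that, for all $j$ and $t\ge0$,*

$$\|w^j(t)-D_{c_\infty}W(c_\infty t+\xi_\infty)\|_{c_\infty t+\xi_\infty}\le Ce^{-\gamma\varepsilon t}.\tag{3}$$

*If $N=2$, $|\xi_2^0-\xi_1^0|\ge1/A$ and $\gamma>\gamma_*$, then for small $\varepsilon$ the bound (3) holds with no constant $C$.*

Since $A$ is arbitrary, the pulses may start many pulse widths apart. Exact solitary waves placed near $\xi=\log(1/\varepsilon)$ satisfy the hypotheses. For them, energy differences of order $\sqrt\varepsilon$ are leveled while only $O(\varepsilon)$ is left in the wake.

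The next two results concern excitation of one chain only.

**Theorem 2 (localized load).** *Given $N\ge2$ and $\vartheta>0$, there are a smooth, compactly supported $p\ge0$ and a number $\varepsilon_1$ with the following property. Let $\varepsilon>0$ be arbitrary and $0<a\le\sqrt{\varepsilon/\varepsilon_1}$. Apply the force $a^6p(at)$ to the first bead of chain 1 of the resting array. Then all chains converge exponentially to one solitary wave, in the norm of (3). The $N$ limiting waves carry at least the fraction $1-\vartheta$ of the work done by the load.*

**Theorem 3 (drainage).** *There are $\sigma,\tau_0,C>0$ such that the following holds for small $\varepsilon$. Suppose that chains $2,\dots,N$ are initially undisturbed, $H\le E+\sigma$, and $\|w^1(0)-W(\xi^0)\|_{\xi^0}\le\varepsilon$ with $\xi^0\ge\log(1/\varepsilon)$. Then for $0\le t\le\tau_0/\varepsilon$ there are $\xi(t),c(t)$ with*

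$$\|w^1-D_cW(\xi)\|_\xi+\sum_{j>1}\|w^j\|_\xi\le C\varepsilon,\qquad c(t)=1-\frac{\delta^2}{20E}\,\varepsilon t+O(\varepsilon).$$

Thus nearly lossless equipartition as $\varepsilon\to0$ requires some restriction on the initial mismatch.

## 3. A single chain near the solitary wave

### 3.1 The profile

**Lemma 1.** *System (2) has a smooth, even, positive solution with $(\log F)''\le-\frac12$. It satisfies*

$$|F'(t)/F(t)|\le Ce^{|t|},\qquad R(0)>0.7\,F(0),\qquad V(\tfrac12)>0.49\,F(0).\tag{4}$$

*Proof.* With $\Lambda(t)=(1-|t|)_+$, system (2) reads $F=(\Lambda*F)^{3/2}$. We use the iteration of [4, 5]. Let $F^{(0)}\propto e^{-t^2/4}$ and $F^{(k+1)}\propto(\Lambda*F^{(k)})^{3/2}$, all normalized in $L^{5/3}$.

Call $f$ *$b$-log-concave* if $fe^{bt^2/2}$ is log-concave. The convolution of a $b_1$- and a $b_2$-log-concave function is $(b_1^{-1}+b_2^{-1})^{-1}$-log-concave [16]. Since $\Lambda$ is $1$-log-concave, every iterate is even and $\frac12$-log-concave.

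Put $q_k=\langle F^{(k)},\Lambda*F^{(k)}\rangle$. Convolution with $\Lambda$ is positive semidefinite, so the Hölder and Cauchy–Schwarz inequalities give

$$q_k\le\|\Lambda*F^{(k)}\|_{5/2}=\langle F^{(k+1)},\Lambda*F^{(k)}\rangle\le\sqrt{q_kq_{k+1}} .$$

Thus the bounded sequence $q_k$ increases to some $q>0$. The iterates are uniformly Lipschitz and bounded by $Ce^{-t^2/4}$. A subsequential limit gives equality in Hölder's inequality, so $\Lambda*F=qF^{2/3}$. A constant multiple solves (2), which forces positivity and smoothness. The functions $V$ and $R$ are also log-concave.

For $t\ge\frac12$ we have $R(t+\frac12)\ge F(t)/8$. Hence $\phi=-\log F$ obeys $\phi(t+\frac12)\le\frac32\phi(t)+C$, and so $\phi\le Ce^{t}$. Convexity gives the same bound for $\phi'$.

Finally, put $L^2=R(0)/F(0)\le1$. From $R''\ge-2F(0)$ we get $F(t)\ge F(0)(1-t^2/L^2)_+^{3/2}$. Then $R(0)=\int\Lambda F$ yields $L^2\ge3\pi L/8-2L^2/5$, so $L\ge15\pi/56>0.84$. Also $V(\frac12)\ge3\pi LF(0)/16$. ∎

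We now interleave beads and contacts, with primes denoting $d/d\xi$:

| $k$ | $U_k$ | $M_k$ | $\alpha_k$ |
|---|---|---|---|
| $2n$ | $V_n$ | $V_n^2$ | $1/2$ |
| $2n+1$ | $F_n$ | $\frac23F_nR_n$ | $3/5$ |

Let $a_k=U_k'/U_k$. The energy of element $k$ is $e_k=\alpha_kM_k$, the energy flux is $J_k=U_kU_{k+1}$, and the energy up to $k$ is $\mathcal E_k=\sum_{i\le k}e_i$. The equations of motion give

$$e_k'=M_ka_k=J_{k-1}-J_k,\qquad \mathcal E_k'=-J_k .$$

Define

$$\psi_k=\frac{\mathcal E_kJ_{k-1}-\mathcal E_{k-1}J_k}{M_k}=\mathcal E_ka_k+\alpha_kJ_k=\mathcal E_{k-1}a_k+\alpha_kJ_{k-1}.\tag{5}$$

**Lemma 2.** *The sequence $\psi_k$ is positive and strictly increasing.*

*Proof.* By Lemma 1, $\psi_k\to0$ as $k\to-\infty$, so it suffices to prove monotonicity. By (5),

$$\psi_{k+1}-\psi_k=\mathcal E_k(a_{k+1}-a_k)+(-1)^kJ_k/10 .$$

For even $k$, $a_k$ is an average of $F'/F$ over an interval whose left endpoint gives $a_{k+1}$. Thus $a_{k+1}\ge a_k$, which settles this case.

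For odd $k$, let $t$ be the argument of $F$, and write $v_\pm=V(t\pm\frac12)$, $\Delta=a_{k+1}-a_k$ and $\mathcal E=\mathcal E_k$. We must show $\mathcal E\Delta>Fv_-/10$. Counting two elements of the chain and using log-concavity of $V$, we have

$$\mathcal E\ge\tfrac25FR+\tfrac12v_+^2,\qquad R\ge\sqrt{v_+v_-},\qquad \frac{F'}F=\frac{3(v_+-v_-)}{2R}.\tag{6}$$

Let $\bar u$ be the mean of the probability density $F(t-u)/v_-$ on $[0,1]$. Since $a_{k+1}$ is the corresponding average of $(F'/F)(t-u)$,

$$\Delta\ge\frac{\bar u}2\ge\frac{v_-}{4\max_{[t-1,t]}F}.\tag{7}$$

*Case $t\le0$.* The energy $\mathcal E$ decreases in $t$. By (4) and (6), $\mathcal E(t)\ge\mathcal E(0)>\frac25F(0)^2\ge\frac25F(t)^2$. Now (7) gives the claim.

*Case $0<t<\frac12$.* Here $a_{k+1}\ge0$, so $\mathcal E\Delta\ge\frac35F(v_--v_+)$. This suffices if $v_+<\frac56v_-$. Otherwise $v_->0.49F(0)$ and (6) give

$$\frac{\mathcal E}{Fv_-}\ge\frac25\sqrt{\frac56}+\frac{25}{72}(0.49)>\frac12 .$$

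Put $y=v_-/F(0)\le1$. We have $F(t-1)\le\min(F(t),v_-)$ and $|F'/F|\ge\log(F(0)/F)\ge1-F/F(0)$. Therefore

$$\Delta=\frac{F(t)-F(t-1)}{v_-}+\Big|\frac{F'}F\Big|\ge1-y .$$

By (7) also $\Delta\ge y/4$. Hence $\Delta\ge\frac15$, as required.

*Case $t\ge\frac12$.* Log-concavity of $V$ gives $a_{k+1}\ge R'/R$, so $\mathcal E\Delta\ge\frac15F(v_--v_+)$. This suffices if $v_+<\frac12v_-$. Otherwise we use $F(t)\le v_-$ and $\bar u\ge\frac12$, both of which hold because $F$ is even and unimodal. They give $\Delta\ge\frac14$ and $\mathcal E/(Fv_-)\ge\frac{\sqrt2}5+\frac18>\frac25$. ∎

### 3.2 The linearized motion

With $K_n=\frac32R_n^{1/2}$, a perturbation $\eta=(\rho_n,\nu_n)$ obeys $\eta'=\mathcal L(\xi)\eta$, that is,

$$\rho_n'=\nu_n-\nu_{n+1},\qquad \nu_n'=K_{n-1}\rho_{n-1}-K_n\rho_n .\tag{8}$$

Translation and scaling give the solutions $W'$ and $DW+\xi W'$, where $D=\operatorname{diag}(4,5)$. Set

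$$Y_{2n}=\sum_{i\ge n}\rho_i,\qquad Y_{2n+1}=\sum_{i>n}\nu_i,\qquad \theta_k=\frac{Y_k}{U_k},\qquad z_k=J_k(\theta_{k+1}-\theta_k).$$

Then $(M_k/U_k^2)Y_k'=Y_{k-1}-Y_{k+1}$, and $\eta=W'$ corresponds to $Y=U$. Consequently

$$M_k\theta_k'=-z_{k-1}-z_k,\qquad z_k'=\varphi_k-\varphi_{k+1},\qquad \varphi_k=\frac{J_kz_{k-1}+J_{k-1}z_k}{M_k}.\tag{9}$$

Introduce the bounded functionals

$$\ell_1\eta=\sum_n(V_n\nu_n+F_n\rho_n)=-\sum_kz_k,\qquad \ell_2\eta=\sum_n\left(\tfrac12V_nY_{2n}+\tfrac25R_nY_{2n+1}\right)=\sum_ke_k\theta_k .$$

Along (8) we have $(\ell_1\eta)'=0$ and $(\ell_2\eta)'=\ell_1\eta/10$. Using $\sum_{n<i}R_n=\delta-X_i$ and $\sum V_n=\delta$, we find

$$\ell_1W'=0,\qquad \ell_2W'=E,\qquad \ell_1DW=10E,\qquad \ell_2DW=2\delta^2.\tag{10}$$

So $\{\ell_1=\ell_2=0\}$ and $\operatorname{span}(W',DW)$ are complementary and invariant.

**Lemma 3.** *There are $C,\beta_0>0$ such that solutions of (8) with $\ell_1\eta=\ell_2\eta=0$ satisfy $\|\eta(\xi)\|_\xi\le Ce^{-\beta_0(\xi-\xi_0)}\|\eta(\xi_0)\|_{\xi_0}$ for $\xi\ge\xi_0$.*

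*Proof.* Let $\Phi$ be the evolution from $\xi=0$ to $\xi=1$, followed by a shift back by one site. If all $K_n$ vanished, its spectral radius would be $1/e$. Since $K_n\to0$ as $|n|\to\infty$, the true $\Phi$ differs from that operator by a compact one. Its spectrum in $|\mu|>1/e$ therefore consists of isolated eigenvalues of finite multiplicity. It suffices to show that a solution with

$$\eta_{n+1}(\xi+1)=\mu\eta_n(\xi),\qquad|\mu|\ge1,\qquad\ell_1\eta=\ell_2\eta=0$$

must vanish.

*Tails.* Write $\rho_n=\mu^n\varrho(\xi-n-\frac12)$. Both $\varrho$ and $\varrho'$ are $O(e^t)$ as $t\to-\infty$. Integrating (8) twice gives

$$\varrho(t)=\tfrac32\int_0^\infty\left[\mu^{-1}u-2(u-1)_++\mu(u-2)_+\right](R^{1/2}\varrho)(t+1-u)\,du .$$

Since $F'/F\to\infty$ at $-\infty$, for each fixed $b$ and all sufficiently negative $t$ we have

$$\int_0^\infty ue^{bu}F(t+1-u)\,du\le2\int_0^1uF(t+1-u)\,du\le2R(t).$$

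On $(-\infty,-T]$ the integral operator thus multiplies the majorant $e^{-bt}R(t)$ by at most $C_\mu e^{-b}$. For large $b$, and then large $T$, it is a contraction both for this majorant and in the supremum norm. The values of $\varrho$ beyond $-T$ contribute a bounded source supported in $[-T-1,-T]$. The Neumann series gives $|\varrho(t)|\le Ce^{b|t|}R(t)$ for $t\le0$.

Ahead of the wave $R_n\le V_n$, and $Y_{2n+1}=\int_{-\infty}^\xi K_n\rho_n$. Hence $\theta_k$ grows at most exponentially as $k\to+\infty$. The same is then true of $Z_k/J_k$, where $Z_k=\sum_{i\ge k}z_i$.

As $k\to-\infty$, $Y_k$ grows at most exponentially and $z_k=U_kY_{k+1}-U_{k+1}Y_k$. Because $\ell_1\eta=0$, the sum $Z_k=-\sum_{i<k}z_i$ decays faster than any exponential. In that limit $\mathcal E_k/J_k$ is bounded, by log-concavity of $J_k$ in $\xi$. Finally, $a_k$ grows at most exponentially in $|k|$. These bounds are locally uniform in $\xi$ and justify the summations below.

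*A monotone quantity.* Put

$$\omega_k=\frac{\mathcal E_k}{J_k}-\frac{\mathcal E_{k-1}}{J_{k-1}}=\frac{\psi_kM_k}{J_{k-1}J_k}>0,\qquad Q=\sum_k\omega_k|Z_k|^2 .$$

By (9), $Z_k'=\varphi_k$. By (5), $(\mathcal E_k/J_k)'=\frac1{10}-(\psi_k+\psi_{k+1})/J_k$. Therefore

$$\omega_kZ_k'=\psi_k\Big(\frac{z_{k-1}}{J_{k-1}}+\frac{z_k}{J_k}\Big),\qquad \omega_k'=\frac{\psi_{k-1}+\psi_k}{J_{k-1}}-\frac{\psi_k+\psi_{k+1}}{J_k}.$$

Collecting the terms with denominator $J_k$ and using $z_k=Z_k-Z_{k+1}$, we obtain

$$Q'=-\sum_k\frac{\psi_{k+1}-\psi_k}{J_k}\,|z_k|^2 .$$

But $Q(\xi+1)=|\mu|^2Q(\xi)\ge Q(\xi)$. By Lemma 2 all $z_k$ vanish, so $\eta$ is a multiple of $W'$. Then $\ell_2\eta=0$ gives $\eta=0$. ∎

### 3.3 The forced motion

By (10) and the implicit function theorem, a state close to a solitary wave has a locally unique decomposition

$$w=D_c\big(W(\xi)+\eta\big),\qquad \ell_1\eta=\ell_2\eta=0,\tag{11}$$

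with $\xi,c$ depending smoothly on $w$. Periodicity makes the bounds uniform in $\xi$. From now on $\|\cdot\|$ means $\|\cdot\|_\xi$.

**Lemma 4.** *There are $\sigma_1,\beta,C>0$ with the following property. Let one chain ($n\ge1$) be subject to additional forces $f_n(t)$. Suppose that on an interval starting at $t_0$ its energy is at most $E+\sigma_1$ and $|c-1|+\|\eta\|+\|f\|+e^{-\xi}\le\sigma_1$. Then on that interval $\dot\xi\ge\frac12$ and*

$$10E\,\dot c=c^{-4}\sum_nV_nf_n+O(\mathcal R),\tag{12}$$

$$E(\dot\xi-c)+2\delta^2\frac{\dot c}c=\tfrac25c^{-5}\sum_n(\delta-X_n)f_n+O(\mathcal R),\tag{13}$$

$$\|\eta(t)\|\le Ce^{-\beta(t-t_0)}\|\eta(t_0)\|+C\int_{t_0}^te^{-\beta(t-\tau)}\big(\|f\|+e^{-\xi}\big)\,d\tau,\tag{14}$$

*where $\mathcal R=\|\eta\|^2+\|\eta\|\|f\|+e^{-2\xi}$.*

*Proof.* The extended state solves the equations of the infinite chain with one extra source $S$, equal to $\dot x_1$, in the overlap equation at $n=0$. We have $\|S\|\le Ce^{-\xi}$. The Gaussian decay of the profile gives $|\ell_iS|\le Ce^{-2\xi}$. Substituting (11),

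$$\dot\eta=c\mathcal L\eta+c\mathcal N+D_c^{-1}\big((0,f)+S\big)-(\dot\xi-c)W'-\frac{\dot c}cD(W+\eta),\tag{15}$$

where $\mathcal N=(0,G_{n-1}-G_n)$ and $G_n=(R_n+\rho_n)_+^{3/2}-F_n-K_n\rho_n$.

We have $|G_n|\le\rho_n^2R_n^{-1/2}$. By Lemma 1, $\ell_1\mathcal N=-\sum R_n'G_n$ and $\ell_2\mathcal N=\frac25\sum R_nG_n$ are therefore $O(\|\eta\|^2)$. Now differentiate $\ell_i\eta=0$ in time. Since $(\ell_i'+\ell_i\mathcal L)\eta=0$, the remaining terms linear in $\eta$ are $O((|\dot\xi-c|+|\dot c|)\|\eta\|)$. With (10) this gives (12) and (13).

Next we show that $\|\mathcal N\|\le\vartheta\|\eta\|$, where $\vartheta\to0$ as $\sigma_1\to0$. Fix a large $L$. For $n\ge\xi-L$, use $|G_n|\le|\rho_n|^{3/2}$ and $|\rho_n|\le e^L\sigma_1$. These sites hold energy at least $E-o(1)$ as $\sigma_1\to0$ and then $L\to\infty$. All compressions at $n<\xi-L$ are thus small, and there we use

$$|G_n|\le\tfrac32|\rho_n|\max(R_n,R_n+\rho_n)^{1/2}.$$

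Large gaps in the wake are harmless in this bound.

Equation (15) now reads $\dot\eta=\dot\xi\mathcal L\eta+O(\|f\|+e^{-\xi}+\vartheta\|\eta\|)$. Project its variation-of-constants formula onto $\{\ell_1=\ell_2=0\}$. Lemma 3 and Gronwall's inequality give (14). ∎

## 4. Reduction to a model of interacting pulses

### 4.1 Derivation of the model

Under the hypotheses of Theorem 1, decompose each chain as in (11). This changes the initial parameters by $O(\varepsilon)$. Put

$$s_j=\xi_{j+1}-\xi_j\quad(1\le j<N),\qquad s_0=s_N=0,\qquad u_j=\frac{c_j-1}{\sqrt\varepsilon}.$$

Let $\bar u$ be the mean of the $u_j$ and $\tilde u_j=u_j-\bar u$. The distance from synchrony is $d=|s|+|\tilde u|$.

We work on the maximal interval on which $|s|+|u|\le B$ and $\sum\|\eta_j\|\le\sqrt\varepsilon$. Constants may depend on $B$, which is chosen below. On this interval each chain has energy at least $E-o(1)$. With $\sigma=\sigma_1/2$, each therefore has energy at most $E+\sigma_1$.

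The lateral force on chain $j$ is

$$\varepsilon\sum_{i\sim j}\big[c_i^4X(\xi_i-n)-c_j^4X(\xi_j-n)\big],$$

which has norm $O(\varepsilon d)$, plus a remainder of norm $O(\varepsilon\sum\|\eta_i\|+\varepsilon e^{-\xi_1})$. So Lemma 4 applies. After decreasing $\beta$, (14) and Gronwall's inequality give

$$\sum_j\|\eta_j\|+e^{-\xi_1}\le Cm,\qquad\text{where}\quad\dot m=-\beta m+\varepsilon d,\quad m(0)=\varepsilon .\tag{16}$$

In particular $m\le C\varepsilon$. Equations (12) and (13) become

$$\dot c_j=\frac{\varepsilon}{10E}\sum_{i\sim j}\sum_nV(\xi_j-n)\Big[\frac{c_i^4}{c_j^4}X(\xi_i-n)-X(\xi_j-n)\Big]+O(\varepsilon m),$$

$$\dot\xi_j=c_j-\frac{2\delta^2}E\dot c_j+\frac{2\varepsilon}{5E}\sum_{i\sim j}\sum_n\big(\delta-X(\xi_j-n)\big)\big[X(\xi_i-n)-X(\xi_j-n)\big]+O(\varepsilon^{3/2}d+\varepsilon m).$$

For fixed lags these sums are smooth and $1$-periodic in $\xi_1$, and their means are integrals. Define

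$$\kappa=\frac{\delta^2}{5E},\qquad g(s)=\frac1{10E}\int V(t)\big[X(t+s)-X(t)\big]dt,\qquad P(s)=\int_0^sg .$$

The derivative $g'$ is a multiple of the autocorrelation of $V$. So $g$ is odd and

$$0<g'(s)\le g'(0)=\tfrac19 .\tag{17}$$

The required integrals are

$$\int VX=\tfrac12\delta^2,\qquad\int(\delta-X(t))\big[X(t+s)-X(t)\big]dt=\tfrac12\delta^2s+10E\,P(s).$$

The second follows by differentiation in $s$. Also $(c_i/c_j)^4=1+4\sqrt\varepsilon(u_i-u_j)+O(\varepsilon d)$. With $\Gamma_j=g(s_j)-g(s_{j-1})$, the averaged equations are

$$\begin{aligned}\dot\xi_j&=1+\sqrt\varepsilon\,u_j+\varepsilon\big[\kappa(s_j-s_{j-1}-10\Gamma_j)+4P(s_j)+4P(s_{j-1})\big],\\ \dot u_j&=\sqrt\varepsilon\,\Gamma_j+\varepsilon\sum_{i\sim j}(u_i-u_j)\big[\kappa+4g(\xi_i-\xi_j)\big].\end{aligned}\tag{18}$$

We now justify the averaging. In the equations for $(s,u)$, the only oscillating term of order $\sqrt\varepsilon$ occurs in $\dot u$. It has the form $\sqrt\varepsilon\,\partial_{\xi_1}\Omega(\xi_1,s)$, where $\Omega$ is periodic, has mean zero and vanishes at $s=0$.

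Replacing $u$ by $u-\sqrt\varepsilon\,\Omega$ removes this term. At order $\varepsilon$ it adds $\Omega_{j+1}-\Omega_j$ to $\dot s_j$, and it adds $-u_1\partial_{\xi_1}\Omega-\sum_j(u_{j+1}-u_j)\partial_{s_j}\Omega$ to $\dot u$. All these additions have mean zero.

A second substitution subtracts $\varepsilon$ times the periodic primitives of the mean-zero terms of order $\varepsilon$. Every such term vanishes when $d=0$. Hence, after a change of $(s,u)$ of size $O(\sqrt\varepsilon\,d)$, the equations for $(s,u)$ implied by (18) hold with error

$$O(\varepsilon^{3/2}d+\sqrt\varepsilon\,m).\tag{19}$$

We keep the same names for the new variables.

At leading order (18) is the conservative system $\ddot\xi_j=\varepsilon\Gamma_j$, which describes the beats. By (17), its small oscillations have frequencies $\frac23\sqrt\varepsilon\sin(k\pi/2N)$ for $1\le k<N$. These are one third of the natural frequencies of a lateral row of beads.

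### 4.2 Proof of Theorem 1

The energy of the beats is

$$h=\tfrac12|\tilde u|^2+\sum_jP(s_j).$$

It tends to infinity with $d$, and it is comparable to $d^2$ on bounded sets. Write $\Delta u_j=u_{j+1}-u_j$ for $1\le j<N$. Along (18),

$$\frac{\dot h}\varepsilon=-\kappa\Big[\sum(\Delta u_j)^2+\sum\Gamma_j(s_j-s_{j-1}-10\Gamma_j)\Big]-4\sum\tilde u_j^2\Gamma_j-4\sum P(s_j)(\Gamma_j+\Gamma_{j+1}).$$

This has no definite sign, so we correct $h$. Let $\partial$ denote differentiation along the leading flow $\partial s_j=\Delta u_j$, $\partial\tilde u_j=\Gamma_j$. Then

$$\begin{aligned}\partial\sum\tilde u_j^3&=3\sum\tilde u_j^2\Gamma_j,\\ \partial\sum(\tilde u_j+\tilde u_{j+1})P(s_j)&=\sum P(s_j)(\Gamma_j+\Gamma_{j+1})-\sum\tilde u_j^2\Gamma_j,\\ \partial\sum\tilde u_j\Gamma_j&=\sum\Gamma_j^2-\sum g'(s_j)(\Delta u_j)^2 .\end{aligned}$$

Accordingly, put

$$\hat h=h+\sqrt\varepsilon\Big[\tfrac83\sum\tilde u_j^3+4\sum(\tilde u_j+\tilde u_{j+1})P(s_j)-5\kappa\sum\tilde u_j\Gamma_j\Big]=\big(1+O(\sqrt\varepsilon)\big)h .$$

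Including the error (19), the true motion satisfies

$$\frac{d\hat h}{dt}=-\varepsilon\kappa\,\mathcal D+O(\varepsilon^{3/2}d^2+\sqrt\varepsilon\,dm),\tag{20}$$

$$\mathcal D=\sum\big(1-5g'(s_j)\big)(\Delta u_j)^2+\sum\Gamma_j(s_j-s_{j-1}-5\Gamma_j).$$

By (17), $\Gamma_j(s_j-s_{j-1})\ge9\Gamma_j^2$. Therefore, for lags of any size,

$$\mathcal D\ge\tfrac49\sum(\Delta u_j)^2+4\sum\Gamma_j^2 .$$

Since $g(s_j)=\Gamma_1+\dots+\Gamma_j$, we get $\mathcal D\ge h/C$ on bounded sets.

*Decay.* Let $\mathcal V_\pm=\hat h\pm\varepsilon^{-3/4}m^2$. By (16), $\frac{d}{dt}m^2\le-\beta m^2+C\varepsilon^2d^2$. Also $\sqrt\varepsilon\,dm\le\varepsilon^{3/2}d^2+\varepsilon^{-1/2}m^2$. For small $\varepsilon$, (20) thus yields

$$\pm\big(\dot{\mathcal V}_\pm+\varepsilon\kappa\mathcal D\big)\le C\varepsilon^{5/4}d^2-\tfrac12\beta\varepsilon^{-3/4}m^2 .\tag{21}$$

Hence $\dot{\mathcal V}_+\le-2\gamma_1\varepsilon\mathcal V_+$ for some $\gamma_1>0$. Together with (16), this gives

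$$d\le Ce^{-\gamma_1\varepsilon t},\qquad m\le C\varepsilon e^{-\gamma_1\varepsilon t}.\tag{22}$$

Summing the second line of (18), we find

$$\frac d{dt}\Big[N\bar u-8\sqrt\varepsilon\sum P(s_j)\Big]=O(\varepsilon^{3/2}d+\sqrt\varepsilon\,m).\tag{23}$$

So $\bar u$ changes by only $O(\sqrt\varepsilon)$. Moreover $h\le h(0)+1$ for small $\varepsilon$, which bounds $d$ in terms of $A$ and $N$ alone. We may therefore choose $B$ large, and then $\varepsilon$ small, so that neither bound defining our time interval is ever reached. The estimates hold for all $t\ge0$.

*The rate.* Since $g(s)=s/9+O(s^3)$,

$$\mathcal D=\tfrac49\Big[\sum(\Delta u_j)^2+\tfrac19\sum(s_j-s_{j-1})^2\Big]+O(d^4),\qquad h=\tfrac12|\tilde u|^2+\tfrac1{18}|s|^2+O(d^4).$$

The discrete Poincaré inequalities for $\tilde u$ (zero mean) and $s$ (zero end values) both have constant $\lambda$. Thus $\kappa\mathcal D\ge2\gamma_*h-Cd^4$. By (22), $\int_0^\infty\varepsilon d^2\,dt\le C$. So (21) improves (22) to any exponent $\gamma<\gamma_*$ once $\varepsilon$ is small.

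By (23), the mean speed is $c_\infty+O(\varepsilon e^{-\gamma\varepsilon t})$ for some $c_\infty$. The mean of the $\dot\xi_j$ differs from the mean speed by $O(\varepsilon d+\varepsilon m)$. Integrating,

$$\xi_j=c_\infty t+\xi_\infty+O(e^{-\gamma\varepsilon t}),\qquad c_j=c_\infty+O(\sqrt\varepsilon\,e^{-\gamma\varepsilon t}).$$

With (16), this proves (3).

*Sharpness.* For $N=2$ both Poincaré inequalities are equalities, and (21) gives

$$\dot{\mathcal V}_-\ge-\varepsilon\big(2\gamma_*+Cd^2+C\varepsilon^{1/4}\big)\mathcal V_- .$$

If the initial lag is at least $1/A$, then $\mathcal V_-(0)>0$. Hence $d$ decays no faster than $e^{-(\gamma_*+C\varepsilon^{1/4})\varepsilon t}$. The parameters in (11) are Lipschitz functions of the state, so (3) fails for $\gamma>\gamma_*$ and small $\varepsilon$. ∎

### 4.3 Proof of Theorem 2

The substitution $x(t)=a^4\tilde x(at)$ replaces $\varepsilon$ by $\varepsilon/a^2$. So we may take $a=1$ and $\varepsilon$ large.

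Let $p(t)=N\chi(t)F(t-\frac12)$, where $0\le\chi\le1$ is smooth, is supported in $[-T,T]$, and equals $1$ on $[1-T,T-1]$. A single chain under the load $F(t-\frac12)$ has the exact solution $X(t-n)$, $n\ge1$. Compare it with the single chain that starts from rest under the load $p/N$. The states at $-T$ and the loads differ by $O(e^{-T^2/C})$. The energies are bounded independently of $T$, so errors grow by at most $e^{CT}$. As $T\to\infty$, the second chain therefore has $\|w(T)-W(T)\|_T\to0$, and its energy tends to $E$. Fix $T$ large.

In the array, let $\bar x$ be the mean over the chains and $\zeta^j=x^j-\bar x$. Put

$$\Theta^2=\sum_ne^{2n}\Big(\sum_j|\dot\zeta_n^j|^2+\varepsilon\sum_{j<N}|\zeta_n^{j+1}-\zeta_n^j|^2\Big).$$

Then $\|\zeta\|_0\le C\varepsilon^{-1/2}\Theta$. The total energy is at most $\frac12(\int p)^2$, so the contact forces are Lipschitz uniformly in $\varepsilon$. Hence $\dot\Theta\le C\varepsilon^{-1/2}\Theta+Cp$, and $\Theta\le C_Te^{t/4}$ for large $\varepsilon$.

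The mean $\bar x$ thus moves as a single chain under the load $p/N$ and additional forces with $\|f\|_0\le C_T\varepsilon^{-1/2}e^{t/4}$. As $\varepsilon\to\infty$, it converges on $[-T,T]$ to the single-chain motion above. The work per chain, $H/N=-\frac1N\int\dot p\,x_1^1\,dt$, converges to the energy of that motion.

For $t\ge T$, convexity bounds the energy of $\bar x$ by $H/N$, so Lemma 4 applies to $\bar x$. While it applies, $\dot\xi\ge\frac12$, and $\|f\|_\xi+e^{-\xi}$ is small and decays exponentially. By (12)–(14) the same is true of $\|\eta\|$, $\dot c$ and $\dot\xi-c$. The hypotheses of the lemma therefore persist, and $\bar x$ converges exponentially to a solitary wave of some speed $c_\infty$.

Each chain differs from the mean by at most $Ce^{-\xi}\Theta$, which also decays exponentially. Finally, $c_\infty\to1$ and $H\to NE$ when first $\varepsilon$ and then $T$ tend to infinity. ∎

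### 4.4 Proof of Theorem 3

Decompose chain 1 as in (11), and take $\sigma$ small. Work on the maximal interval on which $|c-1|\le\sigma$ and $\|\eta\|+\sum_{j>1}\|w^j\|_\xi\le\sqrt\varepsilon$. All lateral forces then have norm $O(\varepsilon)$, and Lemma 4 gives $\|\eta\|\le C\varepsilon$.

The other chains have small energy, so their contact forces are bounded by a small multiple of the absolute overlaps. Without contact forces, their evolution over a time $t$ has norm at most $C(1+t)e^{-t/2}$ in the moving weight. Gronwall's inequality gives $\|w^j\|_\xi\le C\varepsilon$ for $j>1$.

Equations (12) and (13) now read

$$10E\dot c=-\varepsilon\sum_nV_nX_n+O(\varepsilon^2),\qquad\dot\xi=c+O(\varepsilon).$$

The sum equals $\frac12\delta^2+\Omega'(\xi)$ with $\Omega$ periodic, and $\varepsilon\Omega'(\xi)=\frac d{dt}(\varepsilon\Omega/c)+O(\varepsilon^2)$. Integration gives the stated formula for $c$. For small $\tau_0$, the interval therefore contains $[0,\tau_0/\varepsilon]$. ∎

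## 5. Concluding Remarks

We have proved that the synchronized solitary wave attracts nearby pulses in the Hertzian array, for any number of chains and any bounded lags, once the coupling is weak. The lateral springs pass energy from leading pulses to trailing ones, which produces beats on the time scale $\varepsilon^{-1/2}$. Although the array is conservative, the disturbance left behind damps these beats on the time scale $\varepsilon^{-1}$.

Equipartition also has limits. Theorem 3 exhibits one, and the collision model of [7], taken with rigid beads and lateral stiffness $\alpha$, exhibits another. After a unit impulse, the first two coupled beads move as $\frac12(t\pm\omega^{-1}\sin\omega t)$ with $\omega=\sqrt{2\alpha}$. If the gap is a multiple of $\pi/(2\omega)$, they reach the next pair simultaneously, with velocities $1$ and $0$. The motion then repeats without loss, so equipartition cannot hold for every gap in that model.

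Our thresholds on $\varepsilon$ are not explicit. It remains open to prove that an instantaneous impulse on one chain, at the intermediate couplings simulated in [7], leads to the synchronized state.
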